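\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The critical exponent of the uniqueness transition\\ for Poisson sticks in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Poisson sticks, or balls, of intensity $\lambda$ in hyperbolic space $\BH^d$, $d\geq2$, where each contact is open with a fixed, sufficiently small probability. We determine the critical behavior at the intensity $\lambda_u$ where the unbounded components merge into one. As $\lambda\uparrow\lambda_u$, the distance from the connection probability to its critical value is bounded above and below by multiples of $\sqrt{\lambda_u-\lambda}$. Immediately after $\lambda_u$ the connection probability jumps, but the jump cannot be seen in balls of radius less than a multiple of $(\lambda-\lambda_u)^{-1/2}$. The transition is thus discontinuous and yet has a critical exponent, which equals $1/2$ in every dimension.
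\end{abstract}

\section{Introduction}
Random sticks form one of the basic models of continuum percolation, see \cite{Roy}. Broman and Tykesson \cite{BT} recently placed this model in the hyperbolic plane. There, unbounded components appear at an intensity $\lambda_c$ and merge into one at an intensity $\lambda_u$. They proved that for sticks of large length $L$ these have orders $L^{-2}$ and $L^{-1}$. The first order is the Euclidean one, so it is the second transition that carries the effect of the curvature. Here we ask what kind of transition it is.

Fix $d\geq2$ and $L,W\geq0$. A \emph{stick} is the closed $W$-neighborhood of a geodesic segment of length $L$ in $\BH^d$. We assume that $W>0$, or that $d=2$ and $L>0$. This includes balls as well as the sticks of \cite{BT}. Take a Poisson process of sticks whose centers have intensity $\lambda$ and whose directions are uniform. Join each intersecting pair by an open edge with probability $p$, independently. We keep $p$ fixed and define
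\[
\lambda_u:=\inf\{\lambda>0:\BP(\text{there is exactly one unbounded component})>0\}.
\]
Let $\tau_\lambda(x,y)$ be the probability that two sticks $x,y$, added to the process, are connected, and let $|xy|$ be the distance between their centers. Our main result identifies the singularity of $\tau_\lambda$ at $\lambda_u$.

\begin{theorem}\label{thm:main}
There is $p_0=p_0(d,L,W)>0$ such that for $0<p\leq p_0$ we have $0<\lambda_u<\infty$, and the following holds. If $\lambda_u/2\leq\lambda<\lambda'\leq\lambda_u$ and $|xy|\leq M$, then
\[
c\,p\,\frac{\lambda'-\lambda}{\sqrt{\lambda_u(\lambda_u-\lambda)}}
\leq\tau_{\lambda'}(x,y)-\tau_\lambda(x,y)\leq
C\,p\,\frac{\lambda'-\lambda}{\sqrt{\lambda_u(\lambda_u-\lambda)}},
\]
where $c,C>0$ depend only on $d,L,W$ and $M$. In particular,
\[
\tau_{\lambda_u}(x,y)-\tau_\lambda(x,y)\asymp p\sqrt{1-\lambda/\lambda_u}.
\]
\end{theorem}

Letting $\lambda'\downarrow\lambda$ shows that the slope of $\tau_\lambda$ diverges like $(\lambda_u-\lambda)^{-1/2}$. The proof also gives information about the other side of the threshold. Put $\Delta=\frac{d-1}2-\frac1{100}$.

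\begin{theorem}\label{thm:jump}
There are $c,C>0$, depending only on $d,L,W$, such that for $p\leq p_0$:
\begin{enumerate}
\item[(a)] At $\lambda_u$ there are a.s.\ infinitely many unbounded components, and $\tau_{\lambda_u}(x,y)\leq Cpe^{-\Delta|xy|}$. For every $\lambda>\lambda_u$ and all $x,y$ we have $\tau_\lambda(x,y)\geq c$.
\item[(b)] Let $\lambda>\lambda_u$ and $1\leq s\leq c(\lambda/\lambda_u-1)^{-1/2}$. The probability that $x$ and $y$ are connected by sticks centered in a given ball of radius $s$ is at most $Cpe^{-\Delta|xy|}$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark:} Both theorems hold for each fixed $p\leq p_0$, arbitrarily close to the true threshold. Small $p$ plays the role that a spread-out lattice plays in high-dimensional percolation, and the case $p=1$ of \cite{BT} is not covered. Some restriction is needed, since discs in $\BH^2$ with $p=1$ have a unique unbounded component at $\lambda_u$, see \cite{T}. We do not prove that the radius in (b) is optimal.

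\medskip

We now compare with earlier work. For the random connection model on $\BH^d$, Dickson and Heydenreich \cite{DH} obtained mean-field exponents at $\lambda_c$, and Dickson \cite{D} gave conditions for $\lambda_c<\lambda_u$. On hyperbolic graphs such results are due to Hutchcroft \cite{H}, and the preprint \cite{OAI} separates the two thresholds on all nonamenable quasi-transitive graphs. Much less is known at the second threshold. In planar models, duality turns it into an ordinary critical point, and uniqueness holds there \cite{BS,T}. Uniqueness fails at the threshold for nonamenable products and for Kazhdan groups \cite{Sch,P,LS}. Hutchcroft and Pan \cite{HP} showed that on the product of a tree and $\mathbb Z^d$ the dimension of the limit set of a cluster jumps. We know of no earlier determination of a critical exponent at the uniqueness threshold in $\BH^d$ for $d\geq3$.

Hutchcroft \cite[Section 6.2]{H} suggested that for lattices in $\BH^d$ with $d$ large, the transition should resemble the recurrence transition of branching random walk. The Green function of that model is finite at the threshold and has a square-root singularity there, see Gou\"ezel and Lalley \cite{GL}. Our theorems establish the analogous two features for percolation, in all dimensions, when $p$ is small. We borrow two ideas from that setting: paths that travel out and come back, as in Lalley and Sellke \cite{LaS}, and the splitting of paths along a tripod, as in \cite{GL}. Percolation paths interact, however, and on the scales that matter near $\lambda_u$ we cannot approximate them by random walks. We work instead with the interacting quantities and show that they obey a quadratic relation up to constants. This is the saddle-node mechanism that physicists have found on hierarchical graphs \cite{N}. Our continuity arguments follow the pattern of the bootstrap in \cite{HS}.

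Section \ref{sec:models} fixes notation, and Section \ref{sec:prel} contains deterministic estimates and an informal account of the exponent. In Section \ref{sec:decay} we prove that connections decay all the way up to $\lambda_u$. Theorems \ref{thm:main} and \ref{thm:jump} are proved in Sections \ref{sec:main} and \ref{sec:jump}.

\section{Models and definitions}\label{sec:models}
Constants $c,C>0$ may change from line to line. They depend on $d,L,W$ and on quantities fixed earlier in the same argument, but never on $p$ or on the intensity. We put
\[
\rho=\tfrac{d-1}2,\qquad\eta=\tfrac1{100},\qquad\Delta=\rho-\eta,\qquad\alpha=\rho-2\eta,\qquad e_\sigma(x,y)=e^{-\sigma|xy|}.
\]

\subsection{Half-spaces and slabs}
A half-space always comes with a \emph{base} point $o$ on its bounding hyperplane, which we call its \emph{wall}. Its \emph{axis} is the unit speed geodesic $(o_t)$ orthogonal to the wall, with $o_0=o$ and pointing inwards. We write $t(v)$ for the parameter of the projection of $v$ to the axis. The set $\{0\leq t(v)\leq r\}$ is a \emph{slab} of width $r$. It has two walls, with bases $o_0$ and $o_r$. A \emph{region} is a half-space or a slab, and $h(v)$ denotes the distance from a point of the region to its boundary.

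We use the following standard fact throughout. Let $A,A'$ be closed convex sets with nearest points $a_0,a_0'$. If they are at distance at least $1$, or if one of them is a point, then
\begin{equation}\label{eq:convex}
|aa'|\geq|aa_0|+|a_0a_0'|+|a_0'a'|-C\qquad(a\in A,\ a'\in A').
\end{equation}

\subsection{The stick process}
Let $\dd x$ be the invariant measure on sticks, that is, volume times the uniform law of the direction. A stick is said to lie in a set if its center does. Let $J(x,y)$ be the indicator that $x$ and $y$ intersect. It vanishes when $|xy|>\ell:=1+L+2W$. We treat kernels as integral operators, so that $J^k$ is the $k$-step kernel. For every $x$, almost every $y$ with $J(x,y)=1$ makes $(x,y)$ an interior point of $\{J=1\}$. In particular $J^2\geq c$ near the diagonal. Since the space of sticks is connected,
\begin{equation}\label{eq:irr}
\text{for every $M$ there are $k\geq2$ and $c>0$ with $J^k(x,y)\geq c$ whenever $|xy|\leq M$.}
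\end{equation}

The \emph{rim} of a half-space $H$ is $\partial H=\{a\in H:\int_{H^c}J(a,y)\dd y>0\}$, and on it we use the weight $w(a)=e_\Delta(o,a)$. A slab has a rim and a weight at each wall. Almost surely, paths enter and leave a region through its rims.

\subsection{Connection probabilities}
We write $\beta=p\lambda$, $\beta_u=p\lambda_u$ and $m=\tau_\lambda/p$. The kernel $m_n$ is defined in the same way using paths with at most $n\leq\infty$ edges, and $m_{n,H}$ using such paths inside $H$. Let $\theta$ be the probability that an added stick belongs to an unbounded component.

We use the Mecke formula \cite{LP}, the Harris inequality, and the BK inequality for open paths that are disjoint apart from their endpoints. The two inequalities follow from their discrete versions by approximation with a finite site-bond model; see also \cite{HHLM}. By the usual arguments \cite{MR}, the number of unbounded components is a.s.\ a constant in $\{0,1,\infty\}$, the function $\theta$ is right-continuous in $\lambda$, and connection probabilities are left-continuous. Under uniqueness, Harris' inequality gives $\tau_\lambda\geq\theta^2>0$. Hence
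\begin{equation}\label{eq:decaybelow}
m\leq Ce_\Delta\quad\text{implies}\quad\beta\leq\beta_u.
\end{equation}

\section{Preliminary results}\label{sec:prel}
The square of $e_\Delta$ is not integrable on $\BH^d$. Our first lemma says that two such factors are enough near a hyperplane, and that three are enough everywhere.

\begin{lemma}\label{lem:int}
Let $\Pi$ be a neighborhood of fixed width of a hyperplane, and let $\rho-10\eta\leq\sigma'<\sigma<\rho$. Then for all $x,y$ and every half-space $H$,
\begin{align}
\int_\Pi e_\sigma(x,a)e_{\sigma'}(a,y)\dd a&\leq Ce_{\sigma'}(x,y),\label{eq:I1}\\
\int e_{2\alpha}(x,u)e_\sigma(u,y)\dd u&\leq Ce_\sigma(x,y),\label{eq:I2}\\
\int_He^{2\rho t(v)-2\alpha|ov|-\Delta h(v)}\dd v&\leq C.\label{eq:I3}
\end{align}
Moreover, $\|e_\sigma(x,\cdot)\|_{L^2(\Pi)}\leq Ce^{-\sigma\,{\rm dist}(x,\Pi)}$, and $e_\sigma$ is a bounded operator on $L^2(\Pi)$.
\end{lemma}
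\begin{proof}
Suppose that the point of $[x,y]$ nearest to $a$ is at distance $t$ from $x$ and $r$ from $a$. By \eqref{eq:convex}, the integrand in \eqref{eq:I1} is at most $Ce_{\sigma'}(x,y)e^{-(\sigma-\sigma')t-(\sigma+\sigma')r}$. A ball of radius $r$ meets $\Pi$ in volume at most $C(1+r)e^{(d-2)r}$, and $\sigma+\sigma'>d-2$. Summing over integer $t$ and $r$ proves \eqref{eq:I1}. The last two claims follow from \eqref{eq:I1}, \eqref{eq:convex} and Schur's test.

For \eqref{eq:I2}, let $\phi$ be the angle at $x$ between $u$ and $y$. The law of cosines gives $e^{-|uy|}\leq2e^{-|xu|-|xy|}\sin^{-2}(\phi/2)$. The angular integral converges since $2\sigma<d-1$, and the radial one since $2\alpha+\sigma>d-1$.

For \eqref{eq:I3}, first let $t(v)\geq1$ and let $r$ be the distance from $v$ to the axis. Both $|ov|$ and $h(v)$ are at least $t+r-C$, and the volume element is at most $Ce^{2\rho r}\dd r\dd t$. This part is finite because $2\alpha+\Delta>2\rho$. When $t(v)\leq1$, let $v'$ be the projection of $v$ to the wall. Then $|ov|\geq|ov'|+h-C$ and the volume element is at most $Ce^{2\rho h}\dd h\dd v'$, so this part is finite too.
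\end{proof}

The next lemma concerns the branching random walk with kernel $J$. We use the upper half-space model, with horizontal coordinate $\xi\in\mathbb R^{d-1}$ and height $\upsilon$. The operator $J$ preserves functions of the form $\upsilon^\rho\varphi(\text{direction})$. It acts on $\varphi$ by a bounded kernel, some power of which is bounded below. The Perron--Frobenius theorem gives $\beta_0>0$ and a function $\Phi\asymp\upsilon^\rho$ with $\beta_0J\Phi=\Phi$. By Schur's test, $\|\beta_0J\|\leq1$ on $L^2$. Put
\[
G=\sum_{k\geq1}\beta_0^{k-1}J^k,\qquad\CE(f)=\|f\|^2-\beta_0\langle f,Jf\rangle,
\]
and let $G_H$ be the same sum with $J$ restricted to $H$.

\begin{lemma}\label{lem:green}
We have $G\leq Ce_\rho$. Furthermore, if $T\geq1$ and $R\geq Te^T$, then
\begin{equation}\label{eq:test}
f=\Phi\cdot(1-|\log\upsilon|/T)^+(1-|\xi|/R)^+
\end{equation}
satisfies $\|f\|^2\geq cR^{d-1}$ and $\CE(f)\leq CR^{d-1}/T$.
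\end{lemma}
\begin{proof}
Let $o=(0,1)$, and let $\Phi'$ be the image of $\Phi$ under a rotation about $o$ that moves $\infty$. By Cauchy--Schwarz, $u=\sqrt{\Phi\Phi'}$ satisfies $g:=u-\beta_0Ju\geq0$. Since $\Phi'/\Phi$ is not constant, \eqref{eq:irr} shows that $(\beta_0J)^ku<u$ near $o$ for some $k$, so $g$ is not null. As $\sum_k(\beta_0J)^kg\leq u$, another use of \eqref{eq:irr} shows that $U=\sum_{k\geq0}(\beta_0J)^k1_{B(o,\ell)}$ is bounded on $B(o,\ell)$. Splitting walks at their first visit to this ball gives $U\leq C\Phi'$ everywhere, for every rotation $\Phi'$ of $\Phi$. The best rotation gives $U(x)\leq Ce^{-\rho|ox|}$, and $G(x,y)\leq U(x)$ when $y$ is centered at $o$.

For the second part, note that
\[
\CE(f)=\frac{\beta_0}2\iint J(x,y)\Phi(x)\Phi(y)\Big(\frac f\Phi(x)-\frac f\Phi(y)\Big)^2\dd x\dd y.
\]
The function $f/\Phi$ is $C/T$-Lipschitz and $\Phi^2\dd x\asymp\dd\xi\dd\upsilon/\upsilon$. Both claims follow.
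\end{proof}

Choose a fine net in the unit tangent bundle and let $\CH$ be the corresponding family of half-spaces. A unit ball contains boundedly many of their bases. For any axis, some member of $\CH$ contains $\{t\geq1\}$, is contained in $\{t\geq-1\}$, and has its base within distance $1$ of $o_0$.

\begin{lemma}\label{lem:isolate}
Let $\Lambda$ be a region or all of $\BH^d$, and let $u,v\in\Lambda$. There is a set $Y$, the $C$-neighborhood of at most five hyperplanes, with the following property. Every $z\in\Lambda\setminus Y$ lies in some $H'\in\CH$ with base $\zeta\in Y$, such that $H'\subset\Lambda\setminus\{u,v\}$ and
\[
|ba|\geq|b\zeta|+|\zeta a|-C\qquad(b\in\{u,v\},\ a\in H').
\]
The projection of $H'$ to the axis of $\Lambda$ has diameter at most $C$.
\end{lemma}
\begin{proof}
If $\Lambda=\BH^d$, choose any axis. Let $\CK$ be the union of the closure of $\Lambda^c$, the axis, $[o,u]$ and $[o,v]$. Take the walls together with three hyperplanes containing the axis and the two segments. The point $z'\in\CK$ nearest to $z$ lies on one of them, so we may assume that $|zz'|$ is large.

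The set $\CK$ is a union of convex sets that meet the axis. Hence each segment $[z',b]$ with $b\in\CK$ stays within bounded distance of $\CK$, and so at distance at least $|zz'|-C$ from $z$. It follows that the projection of $\CK$ to the geodesic from $z'$ to $z$ reaches at most a bounded distance $C'$ past $z'$. Let $H'\in\CH$ approximate the half-space orthogonal to this geodesic that starts at distance $C'+3$. By \eqref{eq:convex}, the displayed inequality holds for all $b\in\CK$. Taking $b$ on the axis gives the last claim.
\end{proof}

We close this section with the reason for the exponent; this paragraph is not used in the proofs. Increase $\beta$ by $\eps$ and let $F$ be the increase of $m$. A new connection between two nearby sticks typically consists of two strands from different old components, which travel side by side to a distant point. There they are joined by one new stick, or by two new connections in series which leave in different directions. If $\chi$ is the total weight of pairs of strands, this suggests that
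\[
F\asymp\chi\,(\eps+F^2).
\]
Such a relation has a small solution when $\eps\ll\chi^{-2}$ and none when $\eps\gg\chi^{-2}$. So $\chi^{-2}\asymp\beta_u-\beta$. The competing effect is that the two strands may be joined at several places in parallel, and this turns out to be smaller by a factor $p$.

\section{Decay of connections up to $\lambda_u$}\label{sec:decay}
The connection probability is not continuous in $\lambda$, so we run our first bootstrap in the path length $n$. The quantity we follow is the \emph{excess}
\[
\ex_n=\sup_H\iint_{\partial H\times\partial H}w(a)w(b)\,(m_{n,H}-G_H)^+(a,b)\dd a\dd b,
\]
where the supremum is over all half-spaces and base points. We show that a small excess improves a decay bound, while a large excess forces $\beta\geq\beta_u$.

\subsection{Small excess}
In the next lemma the intensity may depend on the position.

\begin{lemma}\label{lem:improve}
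There is $K$ such that for every $K_1$ there is $\delta>0$ with the following property. If the intensity is at most $(\beta_0+\delta)/p$, and $n\leq\infty$ satisfies $m_n\leq K_1e_\Delta$ and $\ex_n\leq\delta$, then $m_n\leq Ke_\Delta$.
\end{lemma}
\begin{proof}
Here constants do not depend on $K_1$, and $o(1)$ refers to $\delta\to0$ with $K_1$ fixed. Put $\bar\beta=\beta_0+\delta$. Take a hyperplane through the centers of $x$ and $y$, with sides $H^\pm$, and let $\Pi=\partial H^+\cup\partial H^-$. On $L^2(\Pi)$ define
\[
A=\bar\beta I+\bar\beta^2(m_{n,H^+}\oplus m_{n,H^-}),\qquad A_0=\beta_0I+\beta_0^2(G_{H^+}\oplus G_{H^-}),
\]
and let $J_0$ be $J$ restricted to pairs on opposite sides. Cut a path at all edges that cross the hyperplane. The Mecke formula and the BK inequality give, as kernels on $\Pi$,
\[
\bar\beta^2m_n\leq\sum_{k\geq0}A(J_0A)^k,\qquad\text{while}\qquad\bar G:=\beta_0I+\beta_0^2G=\sum_{k\geq0}A_0(J_0A_0)^k.
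\]
The operator $\bar G$ is bounded by Lemmas \ref{lem:int} and \ref{lem:green}.

We have $A\leq A_0+E$ with $E\geq0$ and $\|E\|=o(1)$. Indeed, the part of $(m_{n,H^\pm}-G_{H^\pm})^+$ with $|ab|>M$ is at most $K_1e^{-\eta M}e_\alpha$. The rest has range $M$, and Hilbert--Schmidt norm at most $C_M\sqrt{K_1\delta}$ on each ball of radius $2M$. Expanding according to the positions of $E$, we bound the first series by
\[
\bar G+(I+\bar GJ_0)\sum_{j\geq0}E\big[(J_0+J_0\bar GJ_0)E\big]^j(I+J_0\bar G).
\]
The second term has norm $o(1)$. Now $m_n\leq J+\bar\beta J^2+\bar\beta^2Jm_nJ$, and almost every stick meeting $x$ or $y$ lies in $\Pi$. Hence $m_n(x,y)\leq C_0e_\rho(x,y)+o(1)$, uniformly in $x,y$. Together with $m_n\leq K_1e_\Delta$, this yields
\begin{equation}\label{eq:local}
m_n\leq C_0e_\rho+o(1)e_\alpha.
\end{equation}

Let $t_0>4\ell$ be large. If $|xy|\geq t_0$, divide $[x,y]$ into $k$ intervals of equal length $t\in[t_0,2t_0]$, with endpoints $x_0,\dots,x_k$. Let $\Pi_j$ be the $\ell$-neighborhood of the hyperplane orthogonal to $[x,y]$ at $x_j$. For $a\in\Pi_j$ and $b\in\Pi_{j+1}$, \eqref{eq:convex} and \eqref{eq:local} give
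\[
m_n(a,b)\leq C(e^{-\rho t}+o(1))\,e_\alpha(a,x_j)e_\alpha(b,x_{j+1}).
\]
Cut a path at its first visits to $\Pi_1,\dots,\Pi_{k-1}$ and use Lemma \ref{lem:int}. We get $m_n(x,y)\leq(C(e^{-\rho t}+o(1)))^k$. This is at most $e_\Delta(x,y)$ if we first take $t_0$ large and then $\delta$ small. For $|xy|<t_0$ we use \eqref{eq:local}. Thus $K=C_0+1$ works.
\end{proof}

Fix this $K$. Then fix $K_1\geq2K$ such that $J+2\beta_0KJe_\Delta\leq K_1e_\Delta$, and a corresponding $\delta\leq\beta_0$. For constant intensity, call $(p,\beta)$ \emph{unstable} if $\beta\geq\beta_0+\delta/2$, or if some finite $n$ has $m_n\leq K_1e_\Delta$ and $\ex_n>\delta/2$. We have $m_1=J$ and $m_{n+1}\leq J+\beta Jm_n$. So if $(p,\beta)$ is not unstable, induction on $n$ with Lemma \ref{lem:improve} gives
\begin{equation}\label{eq:stable}
m\leq Ke_\Delta\qquad\text{and}\qquad\ex_\infty\leq\delta/2.
\end{equation}

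\subsection{Large excess}
The goal of this subsection is the following.

\begin{proposition}\label{prop:decay}
There is $c>0$ such that for all small $p$, every unstable $(p,\beta)$ has $\beta\geq\beta_u$ and $\theta\geq c$. Consequently $\beta_0\leq\beta_u\leq\beta_0+\delta/2$, and \eqref{eq:stable} holds for all $\beta\leq\beta_u$.
\end{proposition}

We first produce a component that holds a positive fraction of the sticks in a bounded set. We use a result of Bollob\'as, Borgs, Chayes and Riordan \cite[Theorem 1(b), applied along convergent subsequences]{BBCR}. Consider graphs on $N\to\infty$ nodes with independent edges. Suppose that the matrix of edge probabilities has entries at most $C/N$ and largest eigenvalue at least $1+c$. Then, with probability tending to one, some component has at least $c'N$ nodes, where $c'=c'(c,C)>0$.

\begin{lemma}\label{lem:giant}
Take a sequence of unstable pairs with $p\to0$ along which $\beta$ converges. There are $c>0$, a half-space $H^*$ and a ball $B^*$ such that for every bounded set $V$ there is $\kappa>0$ with the following property. Delete each stick in $V$ with probability $\kappa$. Then, eventually along the sequence, the graph in $H^*$ has with probability at least $c$ a component with at least $c/p$ sticks in $B^*$.
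\end{lemma}
\begin{proof}
\emph{Step 1: a test function.} Counting paths gives $m_{n,H}\leq\max(1,\beta/\beta_0)^nG_H$, so $\beta>\beta_0$. Suppose first that $\beta\to\beta_0$. The same bound shows that the integers $n$ witnessing instability tend to infinity.

Take $f$ from \eqref{eq:test}. Let $H_i$ be the Euclidean half-balls of radius $1$ centered at the points $i$ of a fixed sparse lattice in $\mathbb R^{d-1}$ with $|i|\leq R/2$. These are half-spaces with bases $(i,1)$, at mutual distance more than $2\ell$. Let $g$ be the restriction of $f$ to the complement of $\bigcup H_i$. Let $\psi=Jg$, with restriction $\psi_i$ to $H_i$, and put
\[
\CQ=\beta\langle g,Jg\rangle-\|g\|^2+\beta^2\sum_i\langle\psi_i,(I+\beta m_{n,H_i})\psi_i\rangle.
\]
We claim that $\liminf\CQ>0$ for a suitable choice of $T$ and $R$.

Since $I+\beta_0G_{H_i}$ is the inverse of the nonnegative operator $I-\beta_0J$ on $H_i$, the restriction $f_i$ of $f$ satisfies
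\[
\beta_0^2\langle\psi_i,(I+\beta_0G_{H_i})\psi_i\rangle\geq2\beta_0\langle\psi_i,f_i\rangle-\langle f_i,(I-\beta_0J)f_i\rangle.
\]
So if $\beta$ and $m_{n,H_i}$ are replaced by $\beta_0$ and $G_{H_i}$, then $\CQ$ becomes at least $-\CE(f)\geq-CR^{d-1}/T$.

For fixed $k$, the number of open paths in $H$ from $a$ to $b$ with at most $k$ edges has mean $p\sum_{j\leq k}\beta^{j-1}(J|_H)^j(a,b)$ and second factorial moment $O(p^2)$. Hence $(G_H-m_{n,H})^+\to0$ pointwise and boundedly. Next, as $m_n\leq K_1e_\Delta$, there is a fixed bounded set $A\subset\partial H$, on which $\int_{H^c}J(a,y)\dd y\geq c$, such that $\iint_{A\times A}(m_{n,H}-G_H)^+\geq\delta/4$. On the copy of $A$ in each $H_i$ we have $\psi\geq c$, uniformly in large $T$ and $R$. Altogether $\liminf\CQ\geq(c-C/T)R^{d-1}$, which proves the claim.

If instead $\lim\beta>\beta_0$, we use no half-spaces, so that $g=f$. The claim then follows directly from Lemma \ref{lem:green}. In both cases we now fix $T$ and $R$, and choose $B^*$ and $H^*$ to contain the supports of $f$ and $\psi$, with all $H_i$ inside $H^*$.

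\emph{Step 2: a random graph.} Reveal all sticks, and all edges inside each $H_i$. Fix a small $\kappa_0$ and a large integer $k$. In each component of each $H_i$, take the sticks with $\psi\geq\kappa_0$. If there are fewer than $k$, they form one \emph{block}. Otherwise divide them into blocks of sizes between $k$ and $2k$. Write $\psi(b)$ for the sum of $\psi$ over a block $b$. Then
\[
\sum_b\psi(b)^2\geq\sum_{v:\,\psi(v)\geq\kappa_0}\psi(v)\min(Z_v,k\kappa_0),
\]
where $Z_v$ is the sum of $\psi1_{\psi\geq\kappa_0}$ over the sticks within $n$ steps of $v$ in its half-space, including $v$. Shortest paths from $v$ to two other sticks can be chosen to form a tree. So the BK inequality, $m_n\leq K_1e_\Delta$ and $3\Delta>d-1$ give $\BE Z_v^2\leq C$. The truncation at $k\kappa_0$ therefore lowers the mean of $Z_v$ by at most $C/(k\kappa_0)$. The deletions in $V$ lower $m_{n,H_i}(a,a')$ by at most $\kappa\beta\int_Vm_n(a,u)m_n(u,a')\dd u\leq C_V\kappa$. Choosing $\kappa_0$, $k$ and $\kappa$ in this order, we find that
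\[
\CQ'=\beta\langle g,Jg\rangle-\|g\|^2+\beta p\sum_b\psi(b)^2
\]
has mean at least $c$, with $c$ independent of $V$. It is bounded in $L^2$, so $\BP(\CQ'\geq c)\geq c$.

Take as nodes the blocks and the sticks $u$ with $g(u)>0$. There are of order $1/p$ nodes with probability tending to one. The unrevealed edges join them independently, with probabilities
\[
P_{uu'}=pJ(u,u'),\qquad P_{ub}=(1+o(1))\,p\sum_{v\in b}J(u,v).
\]
Put $\phi(u)=g(u)$ and $\phi(b)=\beta\psi(b)$. The law of large numbers for the sticks $u$ gives
\[
p\big(\langle\phi,P\phi\rangle-\|\phi\|^2\big)=\beta\CQ'+O(\kappa)+o(1)\qquad\text{and}\qquad p\|\phi\|^2\leq C+o(1),
\]
in probability. So $P$ has an eigenvalue at least $1+c$ with probability at least $c$, and the result of \cite{BBCR} applies.
\end{proof}

The components just found may depend on sticks very far from $B^*$. For the Peierls argument we therefore need to give many sites a half-space of their own.

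\begin{proof}[Proof of Proposition \ref{prop:decay}]
Suppose that the first statement fails. Then there is a sequence of unstable pairs with $p\to0$ along which $\beta<\beta_u$ or $\theta\to0$. We may lower $\beta$ to at most $\beta_0+\delta/2$ and pass to a subsequence, so that Lemma \ref{lem:giant} applies.

Divide the upper half-space into the congruent \emph{cells} $Q=I\times(r/2,r]$, where $I$ is a dyadic cube of side $r$. Each cell has $2^{d-1}$ children, and together with its descendants it fills the box $I\times(0,r]$. Call two cells adjacent if their distance is at most $\ell$. Take any $\beta'\geq\beta$, and let $\CC$ be the component at $\beta'$ of a stick $x$ added in a cell $Q_0$. Let $\CO$ be the set of cells containing at least $p^{-1/2}$ sticks of $\CC$, and let $\partial\CO$ be its outer vertex boundary.

\emph{Step 1.} We claim that for every $\gamma\in(0,1)$, eventually along the sequence,
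\begin{equation}\label{eq:peierls}
\BP(S\subset\partial\CO)\leq\gamma^{|S|}\qquad\text{for all finite sets $S$ of cells.}
\end{equation}
Call a child of a member of $S$ \emph{free} if its box contains no member of $S$. Sending each non-free child to a highest member of $S$ in its box is injective. So at least half of the members of $S$ have a free child; let $S'$ be the set of these. The boxes of distinct free children are disjoint.

For $Q\in S'$, choose a free child $I\times(r/2,r]$ and take the Euclidean half-ball of radius $r/4$ centered at the midpoint of $I$. Place disjoint copies of $H^*$ in it, in fixed positions, and so many that independent trials with the success probability of Lemma \ref{lem:giant} all fail with probability at most $\gamma^2/2$. The copies of $B^*$ lie within bounded distance of $Q$. Choose finitely many bounded sets $A$ of sticks, of positive measure, so that one of them consists of the sticks in $Q$, and every stick in $Q$ or an adjacent cell intersects all sticks of some $A$. By \eqref{eq:irr} there is $j$ such that $J^j1_A\geq c$ on all copies of $B^*$, for every $A$. The walks involved stay within some distance $M$ of $Q$.

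Set aside each stick of the $\beta$-process within distance $M$ of $S'$ with probability $\kappa$. The cells of $S$ lie outside the free boxes, so each half-ball is affected only within a bounded set that does not depend on $S$. We may therefore choose $\kappa$ by Lemma \ref{lem:giant}. Then, independently for $Q\in S'$ and with probability at least $1-\gamma^2/2$, some copy of $H^*$ has a component with a set $C_0$ of at least $c/p$ sticks in the copy of $B^*$.

Split the sticks set aside so that each $Q\in S'$ receives $j$ independent Poisson layers, of intensity $c/p$ on its $M$-neighborhood. Let $C_i$ be the sticks in layer $i$ that have an open edge to $C_{i-1}$. With probability $1-o(1)$ all these sets have size at most $C/p$. In that case, given the past, $C_{i+1}$ is Poisson with intensity at least $c\sum_{v\in C_i}J(v,\cdot)$. Induction on $i$ and Chebyshev's inequality give $p\sum_{v\in C_i}J^{j-i}1_A(v)\geq c$ with probability $1-o(1)$. Call $Q$ \emph{successful} if $C_0$ exists and $C_j$ has at least $c/p$ sticks in every $A$. Let $\CC_Q$ be the connected set that we have then built.

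The edges from $C_j$ to sticks outside $\bigcup\CC_Q$ have not been examined. Condition on everything else. If $S\subset\partial\CO$, then $\CC$ avoids $\CC_Q$ for each successful $Q$, since $Q\notin\CO$. So $\CC$ equals the component of $x$ with these sets removed, which is determined by the conditioning. It has at least $p^{-1/2}$ sticks in a cell adjacent to $Q$, and all their edges to $C_j$ must be closed. For each successful $Q$ this has probability at most $e^{-cp^{-1/2}}$, independently. Hence $\BP(S\subset\partial\CO)\leq(\gamma^2/2+o(1))^{|S|/2}$, which proves \eqref{eq:peierls}.

The construction with $S=\{Q_0\}$ and $\gamma=1/2$ also gives $\BP(Q_0\in\CO)\geq c_0$ for some $c_0>0$, because $x$ is joined to $C_j$ with probability bounded below.

\emph{Step 2.} The graph of cells has bounded degrees and one end, and its cycle space is generated by cycles of bounded length. Its minimal cutsets, between vertices or from a vertex to infinity, are therefore connected by steps of bounded length \cite{BB,Tim}. If such a set has $k$ cells and surrounds $Q_0$, it crosses the vertical line through $Q_0$ both above and below $Q_0$, so there are at most $C^k$ of them.

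Take $\gamma$ small in \eqref{eq:peierls}. Then a.s.\ $\partial\CO$ contains no infinite set connected by such steps, and with probability at least $c_0/2$ the cell $Q_0$ lies in an infinite component of $\CO$. In particular $\theta\geq c_0/2$. On this event all components of $\CO^c$ are finite, since an infinite one would be separated from the component of $Q_0$ by a finite cutset. Every unbounded component of sticks then visits infinitely many cells of $\CO$.

Suppose that with positive probability this happens and some unbounded component differs from $\CC$. By \eqref{eq:irr}, any increase of the intensity joins the two almost surely. So the finite increasing function $\lambda\mapsto\int\tau_\lambda(x,y)e^{-d|xy|}\dd y$ jumps at $\beta'/p$. This occurs for at most countably many $\beta'$. For all other $\beta'\geq\beta$, the graph with $x$ added has exactly one unbounded component with positive probability. Adding a uniformly chosen stick in $Q_0$ gives a law that is absolutely continuous with respect to the original one, so the same holds without $x$. Thus $\beta_u\leq\beta$, and we have a contradiction.

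The first statement gives $\beta_u\leq\beta_0+\delta/2$ and \eqref{eq:stable} for $\beta<\beta_u$. Left-continuity extends \eqref{eq:stable} to $\beta_u$. Finally, $m\leq G$ at $\beta_0$, so $\beta_0\leq\beta_u$ by \eqref{eq:decaybelow}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We state the quadratic relation precisely, prove its two directions in separate subsections, and then deduce the theorem.

\subsection{Excursions and double crossings}
Let $p$ be small, $\beta\in[\beta_0/2,\beta_u]$ and $0<\eps\leq\beta_0$. Let $B$ be a ball of radius $s\in[0,\infty]$. Take \emph{old} sticks with intensity $\beta/p$ everywhere, and \emph{new} sticks with intensity $\eps/p$ in $B$. Added sticks $x,y$ count as old. Let $m$ refer to the old graph and $m'$ to the whole graph, and put $F=m'-m$. Until Subsection \ref{sec:conclusion} we assume that
\begin{equation}\label{eq:standing}
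m'\leq K_1e_\Delta.
\end{equation}
Constants do not depend on $\eps$ or $B$.

Order paths by their number of new sticks, then by their number of edges, and then by the sum of the distances between consecutive centers. An open path is \emph{optimal} in a set if it is the first among the open paths in that set with the same ends. Optimal paths are a.s.\ unique, and their subpaths are optimal in every smaller set containing them. Note that $pF(x,y)$ is the probability that the optimal path from $x$ to $y$ exists and contains a new stick.

Put $r_0=\lceil10\ell\rceil$. We use two kinds of \emph{pieces}.
\begin{itemize}
\item An \emph{excursion} in a half-space $H$ is an optimal path in $H$ that has both ends in $\partial H$ and contains a new stick, possibly at an end.
\item A \emph{double crossing} of a slab of integer width $r\geq r_0$ is an ordered pair of old paths, its \emph{strands}. Each is optimal in the slab and goes from the first rim to the second, and the two are not joined by an old path in the slab.
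\end{itemize}
On sequences of sticks labeled old or new, let $\mu$ be the measure with a factor $J$ for each step, $\beta\dd v$ for each old stick and $\eps1_B\dd v$ for each new stick. By the Mecke formula, open paths have intensity $\mu/p$. Let $q(\Gamma)$ be the probability that a candidate $\Gamma$, added to the process with its edges open, is a piece. This is the probability of a \emph{decreasing} event that depends only on the region.

The \emph{weight} of a set of pieces is the integral of $q(\Gamma)\prod_{\text{ends }a}w(a)$ with respect to $\mu$ or $\mu\otimes\mu$. Let $D_H$ be the total weight of excursions in $H$, and $\pi(r)$ that of double crossings of width $r$. For all integers $r<r_0$ we put $\pi(r)=1$, and think of an empty double crossing. Define
\[
D=\eps+\sup_HD_H,\qquad\chi_R=\sum_{0\leq r\leq R}e^{2\rho r}\pi(r),\qquad\chi=\chi_\infty.
\]
The quantity $\chi_R\geq1$ involves only the old graph. By \eqref{eq:standing} and Lemma \ref{lem:int}, $D\leq C$.

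\begin{proposition}\label{prop:quad}
Assume \eqref{eq:standing}. There is $c_1>0$ such that:
\begin{enumerate}
\item[(a)] $F\leq CD$, and $F(x,y)\leq C\chi_{2s}(\eps+D^2)$ when $|xy|\leq1$.
\item[(b)] $D\leq2\eps+C\sup_{|xy|\leq1}F(x,y)$.
\item[(c)] If $s=\infty$ and $pD\chi_R\leq c_1$, then $F(x,y)\geq c_M\chi_R(\eps+D^2)$ when $|xy|\leq M$.
\end{enumerate}
\end{proposition}

\subsection{The upper bound of Proposition \ref{prop:quad}}
All our upper bounds come from one principle. Inside the object to be counted we find some pieces in disjoint regions, some marked sticks, and some \emph{links}. A link is an open path between two ends or marks, whose interior is disjoint from all the rest. Apply the Mecke formula to the pieces and marks. The defining properties of the pieces are decreasing, while the existence of the links is increasing. By Harris' inequality, independence of disjoint regions and the BK inequality, their joint probability is at most
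\begin{equation}\label{eq:cut}
\prod_{\text{pieces }\Gamma}q(\Gamma)\prod_{\text{links }uv}p\,m'(u,v).
\end{equation}
Links are allowed to pass through the regions. Our diagrams are forests, so the powers of $p$ amount to a factor $p^{-1}$ for each tree and a factor $p$ for each added stick $x,y$. We record two uses of \eqref{eq:cut}.

\medskip\noindent\emph{Links containing a new stick.} Suppose that a link from $u$ to $v$ is optimal in $\Lambda$ and has a new interior stick $z$. Apply Lemma \ref{lem:isolate}. If $z\in Y$, mark it. Otherwise the maximal subpath in $H'$ that contains $z$ is an excursion. Its ends $a,b$ satisfy $m'(u,a)\leq Ce_\Delta(u,\zeta)w(a)$ and $m'(b,v)\leq Cw(b)e_\Delta(\zeta,v)$. Integrate over $z$, or over the excursion and then sum over $H'$. Provided that the other regions avoid $H'$, the factor $m'(u,v)$ can be replaced by
\begin{equation}\label{eq:newlink}
CD\int_Ye_\Delta(u,\zeta)e_\Delta(\zeta,v)\dd\zeta\leq CD\,e_\alpha(u,v).
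\end{equation}

\medskip\noindent\emph{Shortening a double crossing.} Take a double crossing of width $r$ and an integer $t\in[0,r]$. Let $u,v$ be sticks on its two strands with $t(u),t(v)\leq t+\ell$. The parts of the strands after $u$ and $v$, including the weights of their ends, contribute at most
\begin{equation}\label{eq:shorten}
C\pi(r-t-r_0)\,e_\alpha(u,o_t)e_\alpha(v,o_t).
\end{equation}
Indeed, if $r-t\geq2r_0$, the final segments of the strands in the slab between $t+r_0$ and $r$ form a double crossing. The link from $u$ to its starting point $a$ has $m'(u,a)\leq Ce_\Delta(u,o_t)w(a)$ by \eqref{eq:convex}, and likewise for $v$. If $r-t<2r_0$, we regard both parts as links and integrate over their ends using \eqref{eq:I1}. The same rule applies at the other wall. Taking $t=0$ and letting $u,v$ be the starting points gives $\pi(r)\leq C\pi(r-r_0)$, so that
\begin{equation}\label{eq:step}
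\chi_{R+1}\leq C\chi_R.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:quad}(a)]
The first bound is \eqref{eq:newlink} with $\Lambda=\BH^d$. For the second, let $z_1$ and $z_2$ be the first and last new sticks on the optimal path from $x$ to $y$. They may coincide. From a fixed net in $\BH^d$, choose a point $\zeta$ within bounded distance of all three sides of the triangle $xz_1z_2$. It is within bounded distance of $B$.

Let $x'$ be the point of $B$ nearest to $x$, and put $t=\lceil|xx'|\rceil+2$. For a large integer $C_1$, put $r=\lfloor|x\zeta|\rfloor-t-C_1$. Then $r\leq2s$, and $|x'\zeta|\leq r+C$ by \eqref{eq:convex}. So each $r\geq0$ arises from at most $Ce^{2\rho r}$ points $\zeta$, and at most $C$ points have $r<0$. It suffices to show that each $\zeta$ contributes at most $C\pi(r)(\eps+D^2)$ to $F(x,y)$.

If $r\geq r_0$, take the slab orthogonal to $[x,\zeta]$ between distances $t$ and $t+r$ from $x$. It separates $x,y$ from $z_1,z_2$. The path crosses it before $z_1$ and again after $z_2$. Its first and last crossings are joined by old paths to $x$ and to $y$ respectively, and $x,y$ lie in different old components. They therefore form a double crossing. If $r<r_0$, we use no slab.

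Suppose that $z_1$ or $z_2$ is within distance $C_1+1$ of $\zeta$. Mark it. Every link is then bounded by $C$ times the weights $w$ of its ends on the rims, and \eqref{eq:cut} gives $C\pi(r)\eps$.

Otherwise, let $H_i\in\CH$ approximate the half-space orthogonal to $[\zeta,z_i]$ that starts at distance $C_1$ from $\zeta$ and contains $z_i$. Seen from $\zeta$, those vertices of the triangle that are at distance at least $C_1$ are separated by angles bounded below. So for large $C_1$, the sets $H_1,H_2$ avoid $x,y$, and they are at distance at least $1$ from each other and from the half-space behind the far wall of the slab. There are boundedly many choices for them. The path contains an excursion in $H_1$ through $z_1$, followed by an excursion in $H_2$ through $z_2$. By \eqref{eq:convex}, every link is again bounded by $C$ times the weights of its ends on the rims. Now \eqref{eq:cut} gives $C\pi(r)D^2$.
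\end{proof}

\subsection{The lower bounds of Proposition \ref{prop:quad}}
To reverse the argument we must join pieces without creating unwanted connections. This is possible when they have few sticks near their walls. For a piece $\Gamma$ put
\[
\CT(\Gamma)=\sum_{\text{ends }a}\log\frac1{w(a)}+\sum_{v\in\Gamma}e^{-\Delta h(v)}.
\]

\begin{lemma}\label{lem:tame}
With respect to the weight, the integral of $\CT$ over the excursions in any half-space is at most $CD$. If $\pi_\CT(r)$ is its integral over the double crossings of width $r$, then $\sum_{r_0\leq r\leq R}e^{2\rho r}\pi_\CT(r)\leq C\chi_R$.
\end{lemma}
\begin{proof}
Take an excursion with ends $a,b$ and mark an interior stick $v$. Either one of these three is new, which gives a factor $\eps\leq D$, or \eqref{eq:newlink} applies to one of the links $av$ and $vb$. The interior sticks thus contribute at most
\[
CD\iiint w(a)e_\alpha(a,v)e^{-\Delta h(v)}e_\alpha(v,b)w(b)\dd a\dd v\dd b\leq CD\int_He^{-2\alpha|ov|-\Delta h(v)}\dd v\leq CD,
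\]
by \eqref{eq:I1} and \eqref{eq:I3}. In the same way the ends contribute at most $CD\int_{\partial H}(1+|oa|)w(a)e_\alpha(o,a)\dd a\leq CD$.

For double crossings it suffices by symmetry to treat the first wall, and to let $h$ be the distance to it. Mark an interior stick $v$, put $t=\lceil t(v)\rceil$, and apply \eqref{eq:shorten} to $v$ and the starting point of the other strand. After integrating over both starting points with \eqref{eq:I1}, the density of $v$ is at most
\[
C\pi(r-t-r_0)\,e_\alpha(o,v)\,e_\alpha(v,o_t)\,e^{-\alpha t}\leq C\pi(r-t-r_0)e^{-2\alpha|ov|}.
\]
Also $\sum_{t\leq r\leq R}e^{2\rho r}\pi(r-t-r_0)\leq Ce^{2\rho t}\chi_R$. Multiplying by $e^{-\Delta h(v)}$ and using \eqref{eq:I3}, we obtain $C\chi_R$. The ends contribute at most $C\pi(r-r_0)$ to $\pi_\CT(r)$, by \eqref{eq:shorten} with $t=0$.
\end{proof}

Call a piece \emph{tame} if $\CT\leq C_2$. By Markov's inequality we can fix $C_2$ so that the other pieces contribute at most $D/8$ to any $D_H$, and at most $\chi_R/4$ to any $\chi_R$.

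Call a double crossing \emph{sealed} if its strands are not joined in the slab even when new sticks are used. This is again a decreasing property. Empty double crossings count as tame and sealed. The next lemma is the bound on parallel connections.

\begin{lemma}\label{lem:seal}
Unsealed double crossings contribute at most $CpD\chi_R^2$ to $\chi_R$.
\end{lemma}
\begin{proof}
Take the first path in the slab, in our order, that joins the two strands. It meets them only at its ends $u,v$, is optimal in the slab, and has a new interior stick. Treat it as in \eqref{eq:newlink}, and write $\zeta$ for the base of $H'$ or for the marked new stick. Let $[t_1,t_2]\subset[0,r]$ be the smallest interval with integer ends that contains the projections of $u$, $v$ and $H'$ (or the marked stick), and put $t=t_2-t_1$. By Lemma \ref{lem:isolate}, $|u\zeta|+|\zeta v|\geq t-C$.

Apply \eqref{eq:shorten} at $t_2$ towards the second wall, and at $t_1$ towards the first. The regions used are disjoint. The diagram is now one tree instead of two, which gives a factor $p$. So the contribution to $\pi(r)$ from given $t_1,t_2$ is at most
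\[
CpD\,\pi(t_1-r_0)\,\pi(r-t_2-r_0)\iint k(u)\,b(u,v)\,k(v)\dd u\dd v,
\]
where, by \eqref{eq:convex} and \eqref{eq:I1},
\begin{align*}
k(u)&=e_\alpha(o_{t_1},u)e_\alpha(u,o_{t_2})\leq Ce^{-\alpha t}\sum_{j=t_1}^{t_2}e_{2\alpha}(o_j,u),\\
b(u,v)&=\int_Y1_{\{|u\zeta|+|\zeta v|\geq t-C\}}\,e_\Delta(u,\zeta)e_\Delta(\zeta,v)\dd\zeta\leq Ce^{-5\eta t}e_{\rho-7\eta}(u,v).
\end{align*}
Two uses of \eqref{eq:I2} bound the double integral by $C(1+t)^2e^{-(2\rho+\eta)t}$. Multiply by $e^{2\rho r}$ and sum over $t_1$, $t$ and $r-t_2$.
\end{proof}

We now assemble one or two paths from at most three tame pieces in disjoint regions and boundedly many further sticks. We assume that, for each region, every further stick is outside it or within bounded distance of a wall. Add the resulting object $\Gamma$ to the process with its edges open. A \emph{bypass} is an open path between two sticks of $\Gamma$ that uses no edge and no other stick of $\Gamma$.

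\begin{lemma}\label{lem:glue}
With probability at least $c\prod_iq(\Gamma_i)$, where $\Gamma_i$ are the pieces, both of the following hold.
\begin{enumerate}
\item[(i)] Each $\Gamma_i$ has its defining property in the graph formed by itself and the Poisson sticks in its region.
\item[(ii)] Every bypass has both ends in one piece and stays in the region of that piece.
\end{enumerate}
The same is true if we require a double crossing to be sealed, both in (i) and in the definition of $q$.
\end{lemma}
\begin{proof}
Put $h=0$ for the further sticks. If $u,v\in\Gamma$ are not in the same piece, then $|uv|\geq h(u)+h(v)-C$. So a bypass joins them with probability at most $Cpe^{-\Delta h(u)-\Delta h(v)}$. If they are in the same piece, a bypass that leaves the region has a Poisson stick in the $\ell$-neighborhood $\Pi$ of a wall. This has probability at most $Cp\int_\Pi m'(u,z)m'(z,v)\dd z$, which obeys the same bound by Lemma \ref{lem:int}.

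For small $p$ each of these probabilities is at most $1/2$, and by tameness their sum is bounded. The complementary events and the events in (i) are all decreasing, so Harris' inequality completes the proof.
\end{proof}

Suppose that $\Gamma$ is a path from $x$ to $y$, that (i) and (ii) hold, and that its double crossing, if any, is sealed. Then $\Gamma$ is optimal in $\BH^d$. Indeed, a bypass can only join two sticks of the same strand or excursion. Any self-avoiding path from $x$ to $y$ must therefore use all the edges of $\Gamma$ outside the pieces, in order. In between, it joins the ends of a strand or excursion within the corresponding region, where (i) applies.

By a \emph{short link} we mean an old path with a fixed number of steps between two given sticks at bounded distance. By \eqref{eq:irr}, the integral of $\mu$ over its interior is at least $c$.

\begin{proof}[Proof of Proposition \ref{prop:quad}(b) and (c)]
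If $D>2\eps$, there is a half-space $H$ with $D_H\geq D/4$. Its tame excursions have weight at least $D/8$. Take $x,y$ centered at its base, and join them by short links to the ends of a tame excursion. The resulting path has boundedly many sticks within bounded distance of the base, by tameness, so it arises in boundedly many ways. Lemma \ref{lem:glue} and the Mecke formula give $F(x,y)\geq cD$. This proves (b).

For (c), let $o$ be the center of $x$. For each integer $r\in[0,R]$, choose a $1$-separated set of at least $ce^{2\rho r}$ points $\zeta$ at distance $r$ from $o$. For each $\zeta$, take the slab with bases $o$ and $\zeta$ (with any axis if $r=0$). Beyond its far wall take two half-spaces $H_1,H_2$, in a fixed position relative to $\zeta$ and the axis, at distance at least $1$ from the wall and from each other.

We build paths from $x$ to $y$ as follows, using short links for all joints. The path follows one strand of a tame sealed double crossing of the slab, passes through a cap, and returns along the other strand. The cap is either a new stick within distance $1$ of $\zeta$, or a tame excursion in $H_1$ followed by a tame excursion in $H_2$. If $r<r_0$, we join $x$ and $y$ directly to the cap.

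Each path arises in boundedly many ways. To see this, note that by \eqref{eq:convex}, $\zeta$ is within bounded distance of all sides of the triangle formed by $o$ and the first and last new sticks of the path. This leaves boundedly many choices of $\zeta$. Given $\zeta$, the ends of the pieces are within bounded distance of $o$ or $\zeta$, and by tameness the path has boundedly many such sticks.

For small $c_1$, Lemma \ref{lem:seal} shows that tame sealed double crossings contribute at least $\chi_R/2$ to $\chi_R$. As $s=\infty$, all $D_H$ are equal, and so the caps have weight at least $c(\eps+D^2)$. (If $D\leq2\eps$, the first kind of cap suffices.) Lemma \ref{lem:glue} and the Mecke formula now show that the expected number of optimal paths from $x$ to $y$ containing a new stick is at least $c_Mp\chi_R(\eps+D^2)$. This expectation equals $pF(x,y)$.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}
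We first show that the non-uniqueness phase extends a distance of order $\chi^{-2}$ beyond $\beta$. Here \eqref{eq:standing} is not assumed.

\begin{lemma}\label{lem:open}
There is $c_2>0$ such that if $\eps\leq c_2\chi_{2s}^{-2}$, then $m'\leq Ke_\Delta$ and $F\leq C\chi_{2s}\eps$.
\end{lemma}
\begin{proof}
By monotone convergence we may take $s<\infty$. Write $\bar\chi=\chi_{2s}$, and let the radius of $B$ grow from $0$ to $s$. Whenever \eqref{eq:standing} holds, Proposition \ref{prop:quad}(a) and (b) give
\begin{equation}\label{eq:selfbound}
D\leq C_3\bar\chi(\eps+D^2),
\end{equation}
where $C_3\geq1$. We claim that throughout,
\begin{equation}\label{eq:boot}
m'\leq Ke_\Delta\qquad\text{and}\qquad D\leq2C_3\bar\chi\eps.
\end{equation}
At radius $0$ this holds by Proposition \ref{prop:decay}.

Assume \eqref{eq:boot}, and enlarge $B$ by a set of small fixed volume $v$. Cutting paths at the added sticks gives $m'\leq Ke_\Delta\sum_k(K\eps v)^k\leq2Ke_\Delta$, so \eqref{eq:standing} holds. Excursions containing an added stick have weight at most $C\eps v$, and all other excursions were excursions before. Hence $D\leq4C_3\bar\chi\eps$. If $16C_3^2c_2\leq1$, then $D^2\leq\eps$, and \eqref{eq:selfbound} restores the second inequality in \eqref{eq:boot}.

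Two old sticks of $\partial H$ that are connected in $H$, but not by an old path in $H$, are the ends of an excursion. By \eqref{eq:stable}, the whole graph therefore has excess at most $\delta/2+D/\beta^2$. For small $c_2$ this is at most $\delta$, and $\beta+\eps\leq\beta_0+\delta$. Lemma \ref{lem:improve} with $n=\infty$ then restores the first inequality. This proves \eqref{eq:boot}, and $F\leq CD$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:decay}, $\beta_0\leq p\lambda_u\leq3\beta_0/2$. Put $\beta=p\lambda$ and $s=\infty$. If $\chi<\infty$, then Lemma \ref{lem:open} and \eqref{eq:decaybelow} give $\beta+c_2\chi^{-2}\leq\beta_u$. So in any case
\begin{equation}\label{eq:chilower}
\chi\geq c(\beta_u-\beta)^{-1/2}.
\end{equation}

Now let $0<\eps\leq\beta_u-\beta$, so that \eqref{eq:standing} holds by Proposition \ref{prop:decay}. By Proposition \ref{prop:quad}(a) and (c),
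\begin{equation}\label{eq:forbid}
D\chi_R\leq c_1/p\qquad\text{implies}\qquad\chi_R(\eps+D^2)\leq C_4D.
\end{equation}
In particular, $D\chi_R$ never lies in $(C_4,c_1/p]$. It starts from $D\chi_0=D\leq C$, and by \eqref{eq:step} it grows by a bounded factor at each step. For small $p$ it cannot pass over this interval. Hence $D\chi\leq C_4$, and \eqref{eq:forbid} gives
\[
\chi\leq\frac{C_4D}{\eps+D^2}\leq\frac{C_4}{2\sqrt\eps}.
\]
Taking $\eps=\beta_u-\beta$ and recalling \eqref{eq:chilower}, we conclude that
\begin{equation}\label{eq:chi}
\chi\asymp(\beta_u-\beta)^{-1/2}.
\end{equation}

Finally, take $\eps=p(\lambda'-\lambda)$. Since $D\chi\leq C_4$, Proposition \ref{prop:quad}(c) gives $F(x,y)\geq c_M\chi\eps$. If $\eps\leq c_2\chi^{-2}$, Lemma \ref{lem:open} gives $F\leq C\chi\eps$. Otherwise $F\leq CD\leq C/\chi\leq C\chi\eps$. Since $\tau_{\lambda'}-\tau_\lambda=pF$ and $p\asymp1/\lambda_u$, the theorem follows from \eqref{eq:chi}.
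\end{proof}

\section{Proof of Theorem \ref{thm:jump}}\label{sec:jump}
\begin{proof}[Proof of (a)]
The bound on $\tau_{\lambda_u}$ is part of Proposition \ref{prop:decay}. If $\lambda>\lambda_u$, then uniqueness holds at some $\lambda_1\leq\lambda$. There \eqref{eq:stable} fails, so $(p,p\lambda_1)$ is unstable and $\theta(\lambda_1)\geq c$. Hence $\tau_\lambda\geq\theta(\lambda_1)^2\geq c^2$. Right-continuity gives $\theta(\lambda_u)\geq c$. So unbounded components exist at $\lambda_u$. The decay of $\tau_{\lambda_u}$ excludes uniqueness, and therefore there are infinitely many.
\end{proof}

\begin{proof}[Proof of (b)]
It suffices to show that at $\beta_u$,
\begin{equation}\label{eq:linear}
\chi_R\leq CR\qquad(R\geq1).
\end{equation}
Indeed, Lemma \ref{lem:open} then applies with $\beta=\beta_u$ and $\eps=p(\lambda-\lambda_u)$. The graph in that lemma contains the graph of intensity $\lambda$ inside $B$.

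First let $\beta_0/2\leq\beta<\beta_u$, with no new sticks. Let $\pi^*(r)$ be the weight of the tame double crossings. Place slabs of widths $r$ and $r'$ along one axis, at distance $1$, and join tame double crossings of them by two short links. If $r$ and $r'$ exceed a constant, the links stay in the combined slab. On the event of Lemma \ref{lem:glue} the result is a double crossing of that slab, and by tameness it arises in boundedly many ways. Hence $\pi(r+r'+1)\geq c\pi^*(r)\pi^*(r')$. Summing over $r,r'\leq R$ gives
\[
R\chi_{3R}\geq c\big((\chi_R/2-C)^+\big)^2.
\]
So for a large constant $C_5$, the inequality $\chi_R\geq C_5R$ implies $\chi_{3R}\geq3C_5R$. By iteration it implies $\chi=\infty$, contradicting \eqref{eq:chi}. Thus \eqref{eq:linear} holds uniformly for such $\beta$.

A double crossing at $\beta_u$ remains one after thinning, provided that its own sticks are kept. By Fatou's lemma, $\pi(r)$ at $\beta_u$ is at most its lower limit as $\beta\uparrow\beta_u$. This proves \eqref{eq:linear}.
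\end{proof}

\end{document}
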